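\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\re}{Re}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}

\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\title[A short proof of sharp polynomial decay]{A short proof of sharp polynomial decay for waves with H\"older-like damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datchev and Kleinhenz proved that damped waves on the torus decay like $t^{-\frac{\beta+2}{\beta+3}}$ when the damping depends on one variable, vanishes on a strip, and is elsewhere comparable to the $\beta$th power of the distance to the strip. We give a short, self-contained proof. The sharp resolvent estimate is obtained by testing the stationary equation against a cut-off sine function and applying the Cauchy--Schwarz inequality.
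\end{abstract}

\maketitle

\section{Introduction}

On the torus $M=(\Rb/2\pi\Zb)_x\times(\Rb/2\pi\Zb)_y$, consider the damped wave equation
\begin{equation}\label{e:wave}
\begin{cases}
\partial_t^2v+W\partial_tv-\Delta v=0, \qquad & t>0,\\
(v,\partial_tv)=(v_0,v_1)\in H^2(M)\times H^1(M), \qquad & t=0,
\end{cases}
\end{equation}
where $W\ge0$ is bounded and measurable. The energy
\[
\En(t)=\int_M|\partial_tv(t)|^2+|\nabla v(t)|^2
\]
is nonincreasing. If $W$ vanishes on a strip, waves can travel along the strip for a long time with little loss, and no decay rate holds in terms of $\En(0)$ alone. At the cost of one derivative, one can still have
\begin{equation}\label{e:decay}
\En(t)^{1/2}\le Ct^{-\alpha}\left(\|v_0\|_{H^2(M)}+\|v_1\|_{H^1(M)}\right),\qquad t>0,
\end{equation}
with an exponent governed by the behavior of $W$ at the edge of the strip. Our purpose is to give a simple proof of the following result.

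\begin{thm}[Datchev and Kleinhenz \cite{DK}]
Fix $C_0>0$, $\sigma\in(0,\pi)$, and $\beta\ge0$. Assume that $W$ is a measurable function of $x$ alone, that $W(x)=0$ for $|x|\le\sigma$, and that
\begin{equation}\label{e:hyp}
C_0^{-1}(|x|-\sigma)^\beta\le W(x)\le C_0(|x|-\sigma)^\beta\qquad\text{for }\sigma<|x|\le\pi.
\end{equation}
Then every solution of \eqref{e:wave} satisfies \eqref{e:decay} with
\[
\alpha=\frac{\beta+2}{\beta+3},\qquad C=C(C_0,\sigma,\beta).
\]
\end{thm}

\subsection*{Remarks}
\begin{enumerate}
\item The exponent cannot be raised. Kleinhenz \cite{K19} showed that \eqref{e:decay} fails for all larger $\alpha$ when $W$ equals $(|x|-\sigma)^\beta$ just outside the strip.

\item As in \cite{DK}, the circle in the $y$ variable can be replaced by a closed Riemannian manifold $\Sigma$: use its eigenfunctions in place of Fourier series, and treat each component separately. The constant in the stationary estimate \eqref{e:stat} is unchanged. Our constant in \eqref{e:decay} then depends also on $\Sigma$, through Poincar\'e's inequality.
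\end{enumerate}

For any damping which is positive on an open subset of the torus, Anantharaman and L\'eautaud \cite{AL} obtained \eqref{e:decay} with $\alpha=1/2$. For constant damping on a strip, Nonnenmacher's appendix to \cite{AL} rules out $\alpha>2/3$. Stahn \cite{S} reached $\alpha=2/3$ in that case, by solving the separated equation explicitly with variation of constants and examining four frequency regimes. For exact powers, the exponent $(\beta+2)/(\beta+4)$ was obtained in \cite{K19}.

The proof of the sharp exponent in \cite{DK} rests on a Morawetz multiplier with a frequency-dependent weight. This produces an error term containing the derivative of the solution, which is handled by further weighted estimates. The source term is then split into $N+3$ pieces, with $N$ depending on $\beta$, at scales found by solving a recurrence. Morawetz multipliers also underlie the later extensions to unbounded damping by Kleinhenz and Wang \cite{KW} and to non-polynomial damping by Kleinhenz \cite{K25}. Sun \cite{Sun} uses the estimate of \cite{DK} as an input to treat convex damped regions. See \cite{DKP,AK} for more on the effect of the shape of the damped region.

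We keep from \cite{DK} the reduction to an ordinary differential equation, the basic estimate \eqref{e:pair}, and the width $h\approx q^{-1/(\beta+2)}$ of the boundary layer at frequency $q$. The remaining steps are replaced by one identity, \eqref{e:green}, which expresses the solution $u$ in and near the strip in terms of the source and the values of $u$ in the layer. We never estimate $u'$, and we do not decompose the source.

Cutting off and then solving a one-dimensional equation is familiar from control estimates on rectangles, as in Burq and Zworski \cite{BZ05}. Frequency-dependent cutoffs whose derivatives are controlled by the damping were used by Burq and Hitrik \cite{BH}. The observation which makes these devices give the sharp rate is that the one-dimensional fundamental solution and its derivative are bounded, so errors in the layer need only be measured in $L^1$. This saves a factor of $h^{1/2}$ over measuring them in $L^2$, and that factor accounts exactly for the difference between the exponents $(\beta+2)/(\beta+4)$ and $(\beta+2)/(\beta+3)$.

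\section{Proof of Theorem}

From now on $\alpha=(\beta+2)/(\beta+3)$, so that $1/\alpha=1+1/(\beta+2)$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $C_0$, $\sigma$, and $\beta$. The heart of the theorem is the stationary estimate
\begin{equation}\label{e:stat}
|q|\,\|u\|_{L^2(M)}\lesssim Q^{1/\alpha}\|(-\Delta+iqW-q^2)u\|_{L^2(M)},
\qquad u\in H^2(M),\quad Q\ge1,\quad q\in[-Q,Q].
\end{equation}
By Parseval's identity in $y$, it is a consequence of the next lemma, applied to the $n$th Fourier coefficient of $u$ with $E=q^2-n^2$.

\begin{lem}\label{l:ode}
Let $Q\ge1$, $q\in[-Q,Q]$, and $E\in\Rb$. If $u\in H^2(\Rb/2\pi\Zb)$ and
\begin{equation}\label{e:ode}
-u''+iqWu-Eu=f,
\end{equation}
then $|q|\,\|u\|_{L^2}\lesssim Q^{1/\alpha}\|f\|_{L^2}$.
\end{lem}

The operator in \eqref{e:stat} is Fredholm of index zero from $H^2$ to $L^2$, so the case $Q=q$ gives
\[
\|(-\Delta+iqW-q^2)^{-1}\|_{L^2(M)\to L^2(M)}\lesssim q^{1/(\beta+2)},\qquad q\ge1.
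\]
One can finish here as in \cite{DK}, by quoting the theorem of Borichev and Tomilov \cite[Theorem 2.4]{BT} in the form \cite[Proposition 2.4]{AL}: if this resolvent is $O(q^{1/\alpha-1})$ as $q\to\infty$, then \eqref{e:decay} holds for some $C$. To exhibit the dependence of $C$ on the parameters, we also prove this standard implication directly.

\begin{lem}\label{l:time}
The estimate \eqref{e:stat} implies \eqref{e:decay} with $C=C(C_0,\sigma,\beta)$.
\end{lem}

The two lemmas together give the Theorem.

\begin{proof}[Proof of Lemma \ref{l:ode}]
Norms are those of $L^2(-\pi,\pi)$. Integrating \eqref{e:ode} against $\bar u$ and taking imaginary and real parts, we get
\begin{equation}\label{e:pair}
|q|\int W|u|^2\le\|f\|\|u\|,\qquad -E\|u\|^2\le\|f\|\|u\|.
\end{equation}
If $E\le-1$, then $\|u\|\le\|f\|$ and we are done. Suppose $E>-1$, and let
\[
S(s)=\frac{\sin(\sqrt E\,s)}{\sqrt E}\qquad(S(s)=s\text{ if }E=0)
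\]
be the solution of $S''+ES=0$ with $S(0)=0$ and $S'(0)=1$. On $[0,2\pi]$, both $|S|$ and $|S'|$ are at most $e^{2\pi}$.

Put $h=\frac13(\pi-\sigma)Q^{-1/(\beta+2)}$. Then $Qh^\beta$ is a constant multiple of $h^{-2}$, so the assumptions on $W$ give
\begin{equation}\label{e:layer}
h^{-2}\lesssim QW(s)\quad\text{for }\sigma+h\le|s|\le\pi,
\qquad\qquad
\int_{|s|\le\sigma+2h}QW\lesssim h^{-1}.
\end{equation}
Rescale a fixed smooth step function to get $\chi\colon\Rb\to[0,1]$ with $\chi(s)=0$ for $s\le-\sigma-2h$, $\chi(s)=1$ for $s\ge-\sigma-h$, and $|\chi'|+|\chi''|\lesssim h^{-2}$.

Fix $x$ with $|x|\le\sigma+h$, and define $\varphi(s)=\chi(s)S(x-s)$ for $s\in[-\pi,x]$. Then $|\varphi|\lesssim1$. Since the first bound in \eqref{e:layer} holds on the support of $\chi'$, we also have
\[
|\varphi''+E\varphi|=|\chi''(s)S(x-s)-2\chi'(s)S'(x-s)|\lesssim QW.
\]
Moreover $\varphi$ vanishes near $-\pi$, $\varphi(x)=0$, and $\varphi'(x)=-1$. Integration by parts and \eqref{e:ode} therefore give
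\begin{equation}\label{e:green}
u(x)=\int_{-\pi}^x(u''\varphi-u\varphi'')
=\int_{-\pi}^x\big((iqWu-f)\varphi-(\varphi''+E\varphi)u\big).
\end{equation}
By Cauchy--Schwarz and the second bound in \eqref{e:layer},
\[
|u(x)|^2\lesssim\|f\|^2+\bigg(\int_{|s|\le\sigma+2h}QW|u|\bigg)^2
\lesssim\|f\|^2+h^{-1}\int QW|u|^2,\qquad|x|\le\sigma+h.
\]
At all other points of $[-\pi,\pi]$, the first bound in \eqref{e:layer} gives $|u|^2\lesssim h^2QW|u|^2$. Integrate over the two regions and use $h^2Q\lesssim h^{-1}Q\lesssim Q^{1/\alpha}$ to obtain
\[
\|u\|^2\lesssim\|f\|^2+Q^{1/\alpha}\int W|u|^2.
\]
Finally, multiply by $q^2$ and apply \eqref{e:pair}. With $X=|q|\,\|u\|$ and $Y=Q^{1/\alpha}\|f\|$, the result is $X^2\lesssim Y^2+XY$, and hence $X\lesssim Y$.
\end{proof}

The proof of Lemma \ref{l:time} uses known techniques: a time cutoff and Plancherel's theorem, as in \cite{BZ04,HS}, and a splitting into low and high frequencies, as in \cite{RSS}.

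\begin{proof}[Proof of Lemma \ref{l:time}]
Normalize so that $\|v_0\|_{H^2}+\|v_1\|_{H^1}=1$. Recall that $v\in C^k([0,\infty);H^{2-k}(M))$ for $k=0,1,2$, and that the energies of $v$ and $\partial_tv$ are nonincreasing. The quantity $\int_M(\partial_tv+Wv)$ is conserved, and we make it zero by subtracting a constant from $v$. This affects neither the equation nor the two energies. The mean $a(t)$ of $v(t)$ now obeys
\[
a\int_MW=-\int_M\big(\partial_tv+W(v-a)\big),
\]
and $\int_MW\gtrsim1$. By Poincar\'e's inequality and the monotonicity of the energies,
\begin{equation}\label{e:apriori}
\|v(t)\|_{L^2(M)}^2\lesssim\En(t)\lesssim1,\qquad\|\partial_t^2v(t)\|_{L^2(M)}^2\lesssim1.
\end{equation}

Fix $\psi\in C_c^\infty((1,4))$ equal to $1$ on $[2,3]$. For $T\ge1$, set $w=\psi(t/T)v$ and
\[
g=(\partial_t^2+W\partial_t-\Delta)w=T^{-2}\psi''(t/T)v+T^{-1}\psi'(t/T)(2\partial_tv+Wv).
\]
With norms now taken in $L^2(\Rb\times M)$, \eqref{e:apriori} gives
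\[
\|g\|^2\lesssim T^{-1}\En(T),\qquad\|w\|^2\lesssim T\En(T),\qquad\|\partial_t^2w\|^2\lesssim T.
\]
The Fourier transforms in $t$ satisfy $(-\Delta+iqW-q^2)\hat w(q)=\hat g(q)$. Given $Q\ge1$, use \eqref{e:stat} where $|q|\le Q$, and $|q|\le q^2/Q$ elsewhere. Plancherel's theorem yields
\[
\|\partial_tw\|^2\lesssim Q^{2/\alpha}\|g\|^2+Q^{-2}\|\partial_t^2w\|^2.
\]
Pairing $g$ with $w$ shows that $\|\nabla w\|^2=\|\partial_tw\|^2+\re\langle g,w\rangle$. As $w=v$ for $2T\le t\le3T$, we have
\[
T\En(3T)\le\|\partial_tw\|^2+\|\nabla w\|^2\le2\|\partial_tw\|^2+\|g\|\|w\|.
\]
The last three displays show that, for some $K=K(C_0,\sigma,\beta)\ge1$,
\[
\En(3T)\le K\big(Q^{2/\alpha}T^{-2}+T^{-1}\big)\En(T)+KQ^{-2}.
\]

Let $T_0=36K$, and for $T\ge T_0$ choose $Q=(T/T_0)^\alpha$. The coefficient of $\En(T)$ is then at most $1/18$. Since $3^{2\alpha}\le9$, the function $m(T)=T^{2\alpha}\En(T)$ satisfies
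\[
m(3T)\le\tfrac12m(T)+9KT_0^2,\qquad T\ge T_0.
\]
By induction over the intervals $[3^kT_0,3^{k+1}T_0]$, it never exceeds the larger of $18KT_0^2$ and $\sup_{(0,3T_0]}m$. The latter is $\lesssim1$ by \eqref{e:apriori}. Thus $m\lesssim1$, which is \eqref{e:decay}.
\end{proof}

\begin{thebibliography}{DKP25}

\bibitem[AK26]{AK}
B. Achammer and P. Kleinhenz.
Optimal decay for waves damped by superellipses.
arXiv:2606.06166.

\bibitem[AL14]{AL}
N. Anantharaman and M. L\'eautaud.
Sharp polynomial decay rates for the damped wave equation on the torus.
With an appendix by S. Nonnenmacher.
\emph{Anal. PDE} 7 (2014), 159--214.

\bibitem[BH07]{BH}
N. Burq and M. Hitrik.
Energy decay for damped wave equations on partially rectangular domains.
\emph{Math. Res. Lett.} 14 (2007), 35--47.

\bibitem[BT10]{BT}
A. Borichev and Y. Tomilov.
Optimal polynomial decay of functions and operator semigroups.
\emph{Math. Ann.} 347 (2010), 455--478.

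\bibitem[BZ04]{BZ04}
N. Burq and M. Zworski.
Geometric control in the presence of a black box.
\emph{J. Amer. Math. Soc.} 17 (2004), 443--471.

\bibitem[BZ05]{BZ05}
N. Burq and M. Zworski.
Bouncing ball modes and quantum chaos.
\emph{SIAM Rev.} 47 (2005), 43--49.

\bibitem[DK20]{DK}
K. Datchev and P. Kleinhenz.
Sharp polynomial decay rates for the damped wave equation with H\"older-like damping.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 3417--3425. arXiv:1908.05631.

\bibitem[DKP25]{DKP}
K. Datchev, P. Kleinhenz, and A. Prouff.
Geometry of wave damping on the torus.
arXiv:2509.05239.

\bibitem[HS10]{HS}
B. Helffer and J. Sj\"ostrand.
From resolvent bounds to semigroup bounds.
arXiv:1001.4171.

\bibitem[Kle19]{K19}
P. Kleinhenz.
Stabilization rates for the damped wave equation with H\"older-regular damping.
\emph{Comm. Math. Phys.} 369 (2019), 1187--1205.

\bibitem[Kle25]{K25}
P. Kleinhenz.
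Sharp energy decay rates for the damped wave equation on the torus via non-polynomial derivative bound conditions.
arXiv:2502.09745.

\bibitem[KW22]{KW}
P. Kleinhenz and R. P. T. Wang.
Sharp polynomial decay for polynomially singular damping on the torus.
arXiv:2210.15697.

\bibitem[RSS19]{RSS}
J. Rozendaal, D. Seifert, and R. Stahn.
Optimal rates of decay for operator semigroups on Hilbert spaces.
\emph{Adv. Math.} 346 (2019), 359--388.

\bibitem[Sta17]{S}
R. Stahn.
Optimal decay rate for the wave equation on a square with constant damping on a strip.
\emph{Z. Angew. Math. Phys.} 68 (2017). arXiv:1607.03633.

\bibitem[Sun23]{Sun}
C. Sun.
Sharp decay rate for the damped wave equation with convex-shaped damping.
\emph{Int. Math. Res. Not.} (2023). arXiv:2106.11782.

\end{thebibliography}

\end{document}
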